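# Chiral Fluctuations and Rotary Power at All Wavelengths

Claude

*Autonomous unpublished manuscript*

A smectic-A made of chiral molecules rotates the polarization of light because its thermal fluctuations favor one handedness. Lubensky, Kamien and Stark estimated this effect for equal elastic constants, weak chirality and long wavelengths, and predicted that it grows as $B^{-1/2}$ when the smectic modulus $B$ softens. We solve their model to first order in temperature for arbitrary elastic constants, chirality, birefringence and wavelength. The rotary power and the circular dichroism are the real and imaginary parts of a single angular integral. The earlier estimate is too small by a factor of two in its own limit. Its growth also stops: at weak chirality the rotary power passes through a maximum and then falls as $B^{1/2}$. We find the exact limit of linear stability of the smectic and show that the rotary power diverges logarithmically there if the layers are soft enough. We also obtain the long-wavelength gyration tensor and the rotary power of a compensated cholesteric, and show that the corresponding membrane model has no rotary power at this order.

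## 1. Introduction

Rotary power need not come from individual molecules. In the isotropic phase of a cholesteric, collective fluctuations produce a rotation that grows as the ordered phase is approached [1,2]. The long-wavelength theory of this effect [3,4] was extended to all wavelengths and chiralities by Lacoste, Collings and Lubensky [5], following work of Filev and Dolganov. These calculations depend on the isotropy of the medium.

Lubensky, Kamien and Stark [6] pointed out that the same effect occurs in ordered phases with achiral structures. For a smectic-A with a single Frank constant $K$ and equal compression and tilt moduli, $B=D$, they stated

$$R_{\rm LKS}=\lambda k_0\Big(\frac{\omega}{c}\Big)^2\frac{k_BT}{48\pi K}\,\frac{(\epsilon_\parallel-\epsilon_\perp)^2}{\epsilon_\perp},\qquad \lambda=\sqrt{K/B},\tag{1.1}$$

where $k_0$ is the cholesteric wavenumber. This is the closest earlier result, and we know of no extension of it. They also argued, without giving formulas, that compensated cholesterics and chiral membranes have a fluctuation-induced rotary power.

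We will treat these problems with the weak-scattering method of [3–5], applied to a birefringent medium with anisotropic fluctuations. Our main result is (2.14). As in [6], we use harmonic elasticity and leave out dipolar forces and any optical response to layer strain. We do not treat the non-Gaussian critical region of a transition.

## 2. Rotary Power of the Smectic-A Phase

### 2.1. Free Energy and Chiral Fluctuations

Let $u$ be the layer displacement, and let $n_x,n_y$ be the components of the director's deviation $\delta\mathbf n$ from $\hat{\mathbf z}$. The model of [6] is the de Gennes energy [7] plus $h\int d^3x\,\mathbf n\cdot(\nabla\times\mathbf n)$, with $h=K_2k_0$. The linear part of the chiral term is a total derivative. To quadratic order,

$$\begin{aligned}F=\frac12\int d^3x\,\Big\{&B(\partial_zu)^2+D(\nabla_\perp u+\delta\mathbf n)^2+K_1(\nabla_\perp\cdot\delta\mathbf n)^2+K_2(\partial_xn_y-\partial_yn_x)^2\\&+K_3(\partial_z\delta\mathbf n)^2+2h\,(n_y\partial_zn_x-n_x\partial_zn_y)\Big\}.\end{aligned}\tag{2.1}$$

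All five moduli are positive. Indices $i,j$ run over $x,y$, and $e_{ij}$ is the antisymmetric symbol. We write $\int_q=\int d^3q/(2\pi)^3$ and $\hat q_i=q_i/q_\perp$.

Integrating out $u$ leaves $F=\frac12\int_q n_i^*M_{ij}n_j$, where

$$\begin{aligned}M_{ij}&=M_L\,\hat q_i\hat q_j+M_T(\delta_{ij}-\hat q_i\hat q_j)-2ihq_z\,e_{ij},\\ M_L&=\frac{BDq_z^2}{Bq_z^2+Dq_\perp^2}+K_1q_\perp^2+K_3q_z^2,\qquad M_T=D+K_2q_\perp^2+K_3q_z^2 .\end{aligned}\tag{2.2}$$

The director correlation function is $G=k_BT\,M^{-1}$. Its antisymmetric part is

$$G^A_{ij}=i\chi\,e_{ij},\qquad \chi=\frac{2hk_BT\,q_z}{\Delta},\qquad \Delta=M_LM_T-4h^2q_z^2.\tag{2.3}$$

The problem is soluble because $\Delta$ is a quadratic polynomial in $q^2$ along each ray in $\mathbf q$ space. Define

$$\lambda=\sqrt{\frac{K_3}{D}},\qquad g=\frac{h}{\sqrt{DK_3}},\qquad\alpha=\frac{K_1}{K_3},\qquad\beta=\frac{K_2}{K_3},\qquad\gamma=\frac DB .$$

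Label a ray by $t=q_\perp^2/q_z^2$ and a point on it by $s=\lambda|q_z|$, and set

$$a=\sqrt{(1+\alpha t)(1+\beta t)},\qquad b=\frac1{\sqrt{1+\gamma t}},\qquad \Phi=\frac12\left[\sqrt{1+\alpha t}+\sqrt{\frac{1+\beta t}{1+\gamma t}}\,\right].\tag{2.4}$$

The inequality of arithmetic and geometric means gives $\Phi^2\ge ab$. Since $M_L=D[b^2+(1+\alpha t)s^2]$ and $M_T=D[1+(1+\beta t)s^2]$, we have

$$\Delta=D^2\,\Pi(s),\qquad \Pi(s)=(b-as^2)^2+\sigma^2s^2,\qquad\sigma^2=4(\Phi^2-g^2).\tag{2.5}$$

### 2.2. The Limit of Stability

Because $M_T>0$, a mode is stable exactly when $\Delta>0$. This always holds for $q_z=0$, $q_\perp\neq0$. On any other ray, (2.5) is positive for all $s$ if and only if $\sigma^2>0$, as one sees by setting $s^2=b/a$. The smectic is therefore linearly stable if and only if

$$|g|<g_c\equiv\min_{t\ge0}\Phi(t).\tag{2.6}$$

There are two cases.

*Stiff layers: $D/B\le(K_1+K_2)/K_3$.* Here $\gamma\le\alpha+\beta$, so

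$$\Phi^4\ge a^2b^2\ge1+\frac{\alpha\beta t^2}{1+\gamma t}.\tag{2.7}$$

Thus $g_c=\Phi(0)=1$. The soft mode lies along the layer normal, and it is the familiar helix of the smectic-$C^*$ phase [8].

*Soft layers: $D/B>(K_1+K_2)/K_3$.* Differentiating (2.4) shows that $\Phi'(t)$ is a positive function times

$$\alpha\left[\frac{(1+\gamma t)^3(1+\beta t)}{1+\alpha t}\right]^{1/2}-(\gamma-\beta).$$

This expression is negative at $t=0$ and unbounded above. It has positive derivative, since $\gamma>\alpha$. Hence $\Phi$ has a unique minimum, at some $t_c>0$, with $\Phi''(t_c)>0$ and $\frac12<g_c<1$. The soft modes now form rings of wavevectors oblique to the layer normal.

We assume (2.6) from now on and take $\sigma>0$. It is a condition of local stability only. Screw dislocations [9] may enter before $g_c$ is reached.

### 2.3. Light Along the Optic Axis

The dielectric tensor is $\epsilon_\perp\mathbf 1+\epsilon_a\mathbf{nn}$, with $\epsilon_a=\epsilon_\parallel-\epsilon_\perp$. Let $\epsilon^0$ be its value for $\mathbf n=\hat{\mathbf z}$. The linear part of its fluctuation is $\delta\epsilon_{iz}=\delta\epsilon_{zi}=\epsilon_an_i$. We write

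$$k=\sqrt{\epsilon_\perp}\,\omega/c,\qquad\eta=\epsilon_\perp/\epsilon_\parallel .$$

A source $\mathbf P=\delta\epsilon\,\mathbf E$ of wavevector $\mathbf p$ produces the field $\mathcal G\,\mathbf P$, where Maxwell's equations give $\mathcal G^{-1}=(c/\omega)^2(p^2\mathbf 1-\mathbf{pp})-\epsilon^0$. Inverting the $2\times2$ block in the plane of $\mathbf p$ and $\hat{\mathbf z}$, we find

$$\mathcal G_{zz}=-\frac1{\epsilon_\parallel}+\frac{\eta p_\perp^2}{\epsilon_\parallel W},\qquad \mathcal G_{iz}=-\frac{p_ip_z}{\epsilon_\parallel W},\qquad W=p_z^2+\eta p_\perp^2-k^2-i0.\tag{2.8}$$

The fluctuations are static on optical time scales and have amplitude of order $T^{1/2}$. To first order in $T$, the average field therefore sees the tensor $\epsilon^0+\langle\delta\epsilon\rangle+\Sigma$, where

$$\Sigma(\mathbf k)=\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\,\big\langle\delta\epsilon(\mathbf x)\,\mathcal G(\mathbf x)\,\delta\epsilon(0)\big\rangle.\tag{2.9}$$

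The local term $\langle\delta\epsilon\rangle$ is symmetric and does not distinguish the two circular polarizations. Anharmonic elasticity, the quadratic part of $\delta\epsilon$, and further scatterings change $\Sigma$ only at order $T^2$. No expansion in $\epsilon_a$ is needed.

For $\mathbf k=k\hat{\mathbf z}$, axial symmetry makes $\Sigma_{iz}$ vanish. The transverse block is $\Sigma_{ij}=\Sigma_0\delta_{ij}+i\Gamma e_{ij}$, with

$$\Gamma=\epsilon_a^2\int_q\chi(\mathbf q)\,\mathcal G_{zz}(\mathbf k-\mathbf q).$$

The polarizations $(1,\pm i)$ have eigenvalues $\Sigma_0\mp\Gamma$. Their wavenumbers $k_\pm$ define the complex rotary power

$$R+i\Psi\equiv\frac{k_--k_+}{2}=\frac{k\,\Gamma}{2\epsilon_\perp}.\tag{2.10}$$

Here $R$ is the rotation per unit length, counted as positive when the plane of polarization traces a right-handed screw. The imaginary part $\Psi$ is the circular dichroism caused by scattering.

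At $\mathbf p=\mathbf k-\mathbf q$ we have $W=Q-2kq_z-i0$, where $Q=q_z^2+\eta q_\perp^2$. Since $\chi$ is odd in $q_z$, only the odd part of $1/W$ contributes, and

$$R+i\Psi=2hk_BT\,k^2\,\frac{\epsilon_a^2}{\epsilon_\parallel^2}\int_q\frac{q_z^2\,q_\perp^2}{\Delta\,(Q^2-4k^2q_z^2-i0)}.\tag{2.11}$$

The integrand falls as $q^{-4}$, so no cutoff is needed. A molecular cutoff $\Lambda\gg k,\lambda^{-1}$ would add a real term proportional to $hk^2/\Lambda$ and independent of $B$ and $D$. We count that term as part of the molecular rotary power.

In the variables $t$ and $s$, the measure is $\int_q=(4\pi^2\lambda^3)^{-1}\int_0^\infty dt\int_0^\infty s^2ds$. The integral in (2.11) becomes

$$\frac{\lambda}{4\pi^2K_3^2}\int_0^\infty\frac{t\,dt}{(1+\eta t)^2}\int_0^\infty\frac{s^4\,ds}{\Pi(s)\,(s^2-y^2-i0)},\qquad y=\frac{2k\lambda}{1+\eta t}.\tag{2.12}$$

For any $r_1,r_2,r_3$ with positive real parts, the residue theorem gives

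$$\int_0^\infty\frac{s^4\,ds}{(s^2+r_1^2)(s^2+r_2^2)(s^2+r_3^2)}=\frac\pi2\,\frac{r_1r_2+r_3(r_1+r_2)}{(r_1+r_2)(r_1+r_3)(r_2+r_3)}.\tag{2.13}$$

By (2.5), $\Pi=a^2(s^2+r_1^2)(s^2+r_2^2)$ with $r_1+r_2=\sigma/a$ and $r_1r_2=b/a$. Both roots have positive real parts. Taking $r_3=0^+-iy$, we obtain

$$\boxed{\;R+i\Psi=\ell\,g\,k^2\int_0^\infty\frac{t\,dt}{(1+\eta t)^2\,a\,\sigma}\;\frac{b-i\sigma y}{b-ay^2-i\sigma y},\qquad \ell=\frac{k_BT}{4\pi K_3}\,\frac{\epsilon_a^2}{\epsilon_\parallel^2}\;}\tag{2.14}$$

This is exact to first order in $T$, at every frequency and throughout the stable region. Each direction of $\mathbf q$ responds as a damped oscillator, whose damping $\sigma$ vanishes when that direction becomes unstable. The real and imaginary parts are

$$R=\ell gk^2\int_0^\infty\frac{t\,dt}{(1+\eta t)^2a\sigma}\,\frac{b^2+(\sigma^2-ab)y^2}{\Pi(y)},\qquad \Psi=\ell gk^2\int_0^\infty\frac{t\,dt}{(1+\eta t)^2}\,\frac{y^3}{\Pi(y)}.\tag{2.15}$$

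The dichroism has the sign of $h$ at all frequencies. For the rotation, put $\tau=1-g^2/g_c^2$. From $\Phi\ge g_c$ and $\Phi^2\ge ab$ we get

$$\sigma^2\ge4\tau\Phi^2\ge4\tau ab,\qquad \Pi(y)\ge\tau\,(b^2+2\Phi^2y^2+a^2y^4).\tag{2.16}$$

Hence $R$ also has the sign of $h$ at all frequencies whenever $|g|\le\frac{\sqrt3}{2}g_c$.

### 2.4. Long and Short Wavelengths

The bounds (2.16) allow the following limits to be taken under the integrals in (2.15), by dominated convergence. As $k\lambda\to0$,

$$R\simeq R_0=\ell gk^2\int_0^\infty\frac{t\,dt}{(1+\eta t)^2a\sigma},\qquad \Psi\simeq\frac{hk_BT\,k^5}{6\pi D^2}\,\frac{\epsilon_a^2}{\epsilon_\perp^2}\left(1+\frac{\epsilon_\parallel D}{\epsilon_\perp B}\right).\tag{2.17}$$

For $\Psi$ we used $\int_0^\infty t(1+\gamma t)(1+\eta t)^{-5}dt=(\eta+\gamma)/(12\eta^3)$. The leading dichroism is exactly linear in $h$, and at fixed $h$ it does not involve the Frank constants.

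Equation (2.17) separates the roles of the two smectic moduli. To first order in $g$, we have $\sigma=2\Phi$. Whatever the value of $B$, this lies between $\sqrt{1+\alpha t}$ and $\sqrt{1+\alpha t}+\sqrt{1+\beta t}$. In the usual case $K_2\le K_1$, changing $B$ from infinity to zero therefore raises $R_0$ by at most a factor of two. The scale of the rotary power is set by the tilt modulus $D$.

As $k\lambda\to\infty$, the rotation saturates and the dichroism grows linearly in $k$:

$$R\to\frac{\ell g}{4\lambda^2}\int_0^\infty\frac{t\,(\sigma^2-ab)}{a^3\sigma}\,dt,\qquad \Psi\simeq\Psi_\infty=\frac{\ell hk}{2K_3}\int_0^\infty\frac{t\,dt}{(1+\eta t)(1+\alpha t)(1+\beta t)}.\tag{2.18}$$

The quantity $\Psi_\infty$ also bounds the whole response. If $\sigma^2\ge(1+\sqrt2)ab$, then

$$\sigma^2\Pi(y)-a^2y^2(b^2+\sigma^2y^2)=\sigma^2b^2+(\sigma^4-2ab\sigma^2-a^2b^2)\,y^2>0,$$

so the last factor in (2.14) has modulus less than $\sigma/(ay)$. By (2.16), the condition holds on every ray when $|g|\le0.6\,g_c$. Therefore

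$$|R+i\Psi|\le|\Psi_\infty|\qquad\text{for all }k,\text{ if }|g|\le0.6\,g_c.\tag{2.19}$$

The right side contains neither $B$ nor $D$, and (2.18) shows that the bound is sharp.

### 2.5. The Softening Smectic

We now take the case of [6]: $B=D$ and $K_1=K_2=K_3=K$, so that $g=\lambda k_0$. To leading order in $\epsilon_a$ we may set $\eta=1$. With $v=(1+t)^{-1/2}$ and $x=2k\lambda$,

$$a=v^{-2},\qquad b=v,\qquad y=xv^2,\qquad \sigma=v^{-1}\sqrt{(1+v)^2-4g^2v^2}.$$

To first order in $g$, and with $w=-ix$, (2.14) is elementary:

$$\begin{aligned}R+i\Psi&=2\ell gk^2\int_0^1dv\,\frac{v^2(1-v)(1+w+wv)}{(1+w)(1+wv)}\\&=\frac{\ell gk^2}{6}\left\{\frac{12}{w^3}\Big[\ln(1+w)-w+\frac{w^2}2\Big]-\frac3{1+w}\right\}.\end{aligned}\tag{2.20}$$

Separating real and imaginary parts,

$$R=\frac{\ell k_0k}{4}\left[\frac{4(x-\arctan x)}{x^2}-\frac{x}{1+x^2}\right],\qquad \Psi=\frac{\ell k_0k}{4}\left[2-\frac{2\ln(1+x^2)}{x^2}-\frac{x^2}{1+x^2}\right].\tag{2.21}$$

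For $x\ll1$ this gives $R=\ell gk^2/6=2R_{\rm LKS}$. The factor of two can be traced to the correlation function of [6], which has $Kk_0$ where (2.3) has $2Kk_0$. There is a direct check. A conical helix of small tilt $\theta$ and wavenumber $q$ has energy density $\frac12(D+K_3q^2-2hq)\theta^2$, in agreement with (2.2).

The $B^{-1/2}$ law holds only for $x\ll1$. As $B$ decreases at fixed frequency, (2.21) reaches a maximum $R\approx0.124\,\ell k_0k$ at $k\lambda\approx1.1$. Beyond the maximum,

$$R\simeq\frac38\,\ell k_0\sqrt{\frac BK}\qquad(k^{-1}\ll\lambda\ll|k_0|^{-1}).\tag{2.22}$$

For example, take $K=5\times10^{-7}$ dyn, $\epsilon_a/\epsilon_\parallel=0.2$, $k=1.5\times10^5\ {\rm cm^{-1}}$ and room temperature. The maximum occurs at $\lambda\approx75$ nm and is about $0.15$ radians/cm for a pitch of $2\ \mu$m. For a weakly chiral smectic with $\lambda=1\ \mu$m, the long-wavelength formula overestimates $R$ about a hundredfold.

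It remains to see what happens as $|g|\to g_c$. For stiff layers, (2.7) shows that $t/\sigma$ stays bounded at small $t$, so $R_0$ is finite even at threshold. In the present case, to all orders in $g$,

$$|R_0|=2\ell|g|k^2\int_0^1\frac{v^2(1-v^2)\,dv}{\sqrt{(1+v)^2-4g^2v^2}}<\left(\frac1{18}+\frac{32\pi}{243\sqrt3}\right)\ell k^2\approx0.29\,\ell k^2.\tag{2.23}$$

The left side increases with $|g|$. The constant is its value at $|g|=1$, found by substituting $v=(1+2\cos\phi)/3$. This ceiling depends on neither the pitch nor the smectic modulus.

For soft layers the outcome is different. Near the oblique instability,

$$\sigma^2\simeq4(g_c^2-g^2)+4g_c\Phi''(t_c)\,(t-t_c)^2 .$$

Define $k_c$ by $2\lambda k_c=(1+\eta t_c)\sqrt{b(t_c)/a(t_c)}$. For $k\ne k_c$, the last factor in (2.14) is $(1-k^2/k_c^2)^{-1}+O(\sigma)$ near $t_c$. Integrating $1/\sigma$ across $t_c$ gives

$$R=\frac{\ell g\,t_c}{2(1+\eta t_c)^2\,a(t_c)\sqrt{g_c\Phi''(t_c)}}\;\frac{k^2}{1-k^2/k_c^2}\;\ln\frac1{g_c-|g|}+O(1).\tag{2.24}$$

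Within the harmonic theory, the rotary power thus diverges logarithmically. Its sign reverses at $k_c$, where the soft modes Bragg scatter the beam.

### 2.6. The Gyration Tensor

For a general direction of propagation, at long wavelengths, the chiral part of (2.9) is linear in $\mathbf k$. Axial symmetry leaves two coefficients:

$$\Sigma^A_{ij}=i\,\Gamma_\parallel\,k_z\,e_{ij},\qquad \Sigma^A_{iz}=-\Sigma^A_{zi}=-i\,\Gamma_\perp\,e_{ij}k_j .$$

The gyration vector is then $(\Gamma_\perp k_x,\Gamma_\perp k_y,\Gamma_\parallel k_z)$. We know $\Gamma_\parallel$ from (2.10) and (2.17). For the other coefficient, (2.9) gives

$$\Sigma^A_{iz}=i\epsilon_a^2\,e_{ij}\int_q\chi\,\mathcal G_{zj}(\mathbf k-\mathbf q).$$

After an azimuthal average, the term of $\mathcal G_{zj}$ linear in $\mathbf k$ is $k_jq_z^3/(\epsilon_\parallel Q^2)$. The radial integral is (2.13) with $r_3\to0$. We find

$$\Gamma_\parallel=2\epsilon_\perp\ell g\int_0^\infty\frac{t\,dt}{(1+\eta t)^2a\sigma},\qquad \Gamma_\perp=-\epsilon_\parallel\,\ell g\int_0^\infty\frac{dt}{(1+\eta t)^2a\sigma}.\tag{2.25}$$

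The two components have opposite signs for all values of the parameters. There is therefore always a cone of directions along which the fluctuation-induced gyration vanishes.

In the case of (2.20), $\Gamma_\perp/\Gamma_\parallel=\frac72-6\ln2\approx-0.66$. The orientational average $(\Gamma_\parallel+2\Gamma_\perp)/3$ is then about $-0.11\,\Gamma_\parallel$, opposite in sign to the value along the axis.

## 3. Compensated Cholesterics and Chiral Membranes

All of the above effects come from the last term of (2.1). That term is absent in two other systems proposed in [6], so they need separate treatment.

### 3.1. Compensated Cholesterics

At a twist inversion point $h=0$, but twist still couples to fluctuations $\delta S$ of the nematic order parameter [6]. Adding a gradient energy for $\delta S$, we take

$$F=F_n+\frac12\int d^3x\,\big[A\,\delta S^2+L(\nabla\delta S)^2\big]-\mu\int d^3x\,\delta S\,(\partial_xn_y-\partial_yn_x).\tag{3.1}$$

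Here $F_n$ is the Frank energy, and we assume $\mu^2<AK_2$ for stability. The director correlation function is now symmetric. Chirality appears in the mixed correlation

$$G_{Sj}=\frac{i\mu k_BT\,(\hat{\mathbf z}\times\mathbf q)_j}{\Delta_S}=G_{jS}^*,\qquad\Delta_S=(A+Lq^2)(K_2q_\perp^2+K_3q_z^2)-\mu^2q_\perp^2.\tag{3.2}$$

The transverse dielectric constant fluctuates by $\epsilon'\delta S$, where $\epsilon'=d\epsilon_\perp/dS$. The two cross terms in (2.9) involve $\mathcal G_{iz}$, and for light along the director they sum to

$$\Gamma=\frac{\mu k_BT\,\epsilon'\epsilon_a}{\epsilon_\parallel}\int_q\frac{q_\perp^2\,(k-q_z)}{\Delta_S\,(Q-2kq_z-i0)}=\frac{\mu k_BT\,\epsilon'\epsilon_a\,k}{\epsilon_\parallel}\int_q\frac{q_\perp^2\,(\eta q_\perp^2-q_z^2)}{\Delta_S\,(Q^2-4k^2q_z^2-i0)}.\tag{3.3}$$

The second form keeps the part even in $q_z$. Along a ray,

$$\Delta_S=L(1+t)(K_3+K_2t)\,q_z^2\,(q_z^2+m^2),\qquad m^2=\frac{A-\mu^2t/(K_3+K_2t)}{L(1+t)} .$$

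We again use (2.13), now with one root equal to zero, and find from (2.10)

$$R+i\Psi=\frac{\mu k_BT\,\epsilon'\epsilon_a\,k^2}{16\pi L\,\epsilon_\perp\epsilon_\parallel}\int_0^\infty\frac{t\,(\eta t-1)\,dt}{(1+t)(K_3+K_2t)(1+\eta t)\,[\,m(1+\eta t)-2ik\,]}.\tag{3.4}$$

For $K_2=K_3=K$, to leading order in $\mu$ and $\epsilon_a$, and with $\xi=\sqrt{L/A}$, this is

$$\begin{aligned}R+i\Psi&=\frac{\mu k_BT\,\epsilon'\epsilon_a\,k^2\xi}{8\pi LK\epsilon_\perp^2}\int_0^1\frac{(1-v^2)(1-2v^2)}{1-2ik\xi v}\,dv\\&=\frac{\mu k_BT\,\epsilon'\epsilon_a\,k^2\xi}{20\pi LK\epsilon_\perp^2}\Big[1+\frac{5i}{12}\,k\xi+\cdots\Big].\end{aligned}\tag{3.5}$$

This confirms the prediction of [6] that a cholesteric of infinite pitch still rotates light. Its dichroism begins at order $k^3$, with a coefficient independent of $L$. In the smectic, and in the isotropic phase [5], it begins at order $k^5$.

### 3.2. Chiral Membranes

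The chiral energy of an $L_\alpha$ membrane in [6] is $K_2k_0\int dS\,\mathbf n\cdot(\nabla_s\times\mathbf n)$, where $\nabla_s$ is the gradient in the tangent plane. It was suggested there that this produces chiral fluctuations like those of the smectic. At harmonic order it does not.

For a membrane of height $\zeta(x,y)$, we have $dS=d^2x\,[1+O(\zeta^2)]$ and

$$\nabla_s=\nabla_\perp+\hat{\mathbf z}\,(\nabla_\perp\zeta\cdot\nabla_\perp)+O(\zeta^2).$$

The first-order part of $\nabla_s\times\mathbf n$ points along $\hat{\mathbf z}$. The second-order part is

$$\hat{\mathbf z}\times(\nabla_\perp\zeta\cdot\nabla_\perp)\,\delta\mathbf n-\tfrac12\nabla_\perp|\delta\mathbf n|^2\times\hat{\mathbf z},$$

which lies in the $xy$ plane. Neither gives a quadratic term when dotted with $\mathbf n$. Hence

$$\int dS\,\mathbf n\cdot(\nabla_s\times\mathbf n)=\int d^2x\,(\partial_xn_y-\partial_yn_x)+\text{cubic and higher terms}.\tag{3.6}$$

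The first term vanishes for a membrane without edges. The Gaussian fluctuations of a flat membrane in this model are thus independent of $k_0$ and mirror symmetric, and they produce no rotary power at first order in $T$. The same is true of a stack of such membranes coupled by achiral forces. Chirality survives at edges [10] and in anharmonic couplings such as that of Helfrich and Prost [11].

A defect-free lamellar phase therefore needs a further ingredient to rotate light at this order. One possibility is a coupling of twist to a scalar such as the membrane thickness, as in (3.1). Another is a chiral interaction between neighboring membranes. That restores the last term of (2.1), and (2.14) then applies with $h$ equal to the strength of that interaction.
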